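\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Geo}{Geo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Pathwise and multi-class domination]{Pathwise and multi-class domination for the censored stochastic six-vertex model}
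\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic six-vertex model, censoring inequality, non-Markovian coupling, Mallows measure.}

\begin{document}

\begin{abstract}
Drillick and Haunschmid-Sibitz proved that the censored stochastic six-vertex model with $b_1<b_2$ and step initial condition lies stochastically below the blocking measure at each fixed time. We strengthen this in two directions, for all $0<b_1<b_2<1$ and every censoring. First, the process can be coupled with the stationary censored process so that it stays below it at all times simultaneously. When $b_1+b_2>1$, no Markovian coupling does this in general. Second, the multi-class process started from the identity is dominated at each fixed time by the Mallows measure on permutations of $\Z$, in an order that implies the Bruhat order. We deduce bounds for arbitrary initial conditions, for trajectories of second-class particles, and for non-parabolic Kazhdan--Lusztig $R$-polynomials.
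\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}
The stochastic six-vertex model of Gwa and Spohn \cite{GS92} is a random ensemble of lattice paths that can be sampled one vertex at a time. Read row by row, it is a discrete-time relative of the asymmetric simple exclusion process (ASEP), and the two models have the same large-scale fluctuations \cite{BCG16,ACH24}.

Many arguments for ASEP rest on a simple comparison. Under the basic coupling, the process started from its ground state stays below the stationary process forever, see for example \cite{BBHM05,BS10}. The comparison survives if some jumps are suppressed, and this makes it applicable to second-class particles. In the stochastic six-vertex model the argument breaks down, because a single vertex update does not preserve the order of height functions once $b_1+b_2>1$. Drillick and Haunschmid-Sibitz recovered the comparison \emph{at a fixed time}, first for one particle \cite{DH24} and then for the single-class model with an arbitrary set of censored vertices \cite{DH26}.

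We extend their theorem in two ways. Theorem~\ref{thm:path} shows that the comparison holds for entire trajectories, exactly as it does for ASEP. Theorem~\ref{thm:color} shows that the fixed-time comparison holds jointly for all classes of the multi-class model. The method of \cite{DH26} does not reach the second statement, since the monotonicity on which it relies is shown in \cite[Section 5.2]{DH26} to fail already for three classes.

\subsection{The model}
Fix $0<b_1<b_2<1$ and put $q=b_1/b_2$. We write $\N=\{0,1,2,\dots\}$, and $G\sim\Geo(q)$ means that $\Pb(G=j)=(1-q)q^j$ for $j\in\N$.

Each edge of $\Z\times\N$ carries a label in $\Z\cup\{\pm\infty\}$. Suppose that a label $i$ enters a vertex from the left and a label $j$ enters from below. They both go straight with probability $b_1$ if $i<j$ and with probability $b_2$ if $i>j$. Otherwise they both turn. At the vertices of a set $\cC\subset\Z\times\N$, called \emph{censored}, they always turn. We let $\eta_t(x)$ be the label on the edge below $(x+t,t)$. With the labels $1$ (particle) and $0$ (hole) this is the process of \cite{DH26}. Larger labels have higher priority in our convention, which reverses the usual numbering of classes.

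In terms of $\eta$, the vertex $(k+t+1,t)$ acts on the pair of sites $\{k,k+1\}$, which we call the \emph{bond} $k$. This gives the following construction.

\begin{definition}[Censored process]\label{def:process}
Let $(U_{k,t})_{k\in\Z,t\in\N}$ be independent uniform variables on $[0,1]$, independent of $\eta_0$. The $\cC$-censored process passes from $\eta_t$ to $\eta_{t+1}$ by updating the bonds $k$ from left to right, skipping those with $(k+t+1,t)\in\cC$. The update exchanges the labels at $k$ and $k+1$ if $U_{k,t}<b_1$, sorts them into nondecreasing order if $b_1\le U_{k,t}<b_2$, and does nothing otherwise.
\end{definition}

Call the bond $k$ \emph{closed up to time $T$} if $U_{k,t}\ge b_2$ for all $t<T$. Almost surely these bonds cut $\Z$ into finite \emph{blocks}, which do not interact before time $T$. Hence the definition makes sense for every initial condition, cf.\ \cite[Section 2]{Agg20}.

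\begin{definition}[Blocking measure and height function]
Let $A$ be the set of $\eta\in\{0,1\}^{\Z}$ with $\sum_{x\le0}\eta(x)=\sum_{x>0}(1-\eta(x))<\infty$. For $\eta\in A$ let $\inv(\eta)$ be the number of pairs $x<y$ with $\eta(x)>\eta(y)$, and set
\[
\pi(\eta)=q^{\inv(\eta)}\prod_{i\ge1}(1-q^i),\qquad h_\eta(x)=\sum_{y\le x}\eta(y).
\]
\end{definition}

The probability measure $\pi$ goes back to Liggett \cite{Lig76}. Every single update is reversible with respect to $\pi$, because $b_1=qb_2$. It follows that $\pi$ is stationary for every censored process.

\begin{definition}[Multi-class height function and ranks]
A bijection $\sigma\colon\Z\to\Z$ is \emph{balanced} if $\one_{\sigma(\cdot)>0}\in A$. For balanced $\sigma$ and $x,y,c\in\Z$ set
\[
H_\sigma(x,y)=\#\{z\le x:\sigma(z)>y\},\qquad r_c(\sigma)=\#\{z<\sigma^{-1}(c):\sigma(z)>c\}.
\]
We call $r_c(\sigma)$ the \emph{rank} of the label $c$.
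\end{definition}

These numbers are finite. The rank of $c$ counts the larger labels to its left, so the ranks form the Lehmer code of $\sigma^{-1}$. The relation $H_\sigma\le H_\tau$ is the Bruhat order, see \cite[Theorem 2.1.5]{BB05} for finite permutations.

The multi-class counterpart of $\pi$ is the \emph{Mallows measure} $\cM$ of Gnedin and Olshanski \cite{GO12}. It is the unique probability measure on balanced permutations that is $q$-exchangeable, meaning that exchanging two adjacent increasing labels multiplies the measure by $q$. This is again the detailed balance condition, so $\cM$ is stationary as well. We use only the following facts about it.

\begin{proposition}[{\cite[Sections 3 and 4]{GO12}}]\label{prop:GO}
If $\Sigma\sim\cM$, then $\one_{\Sigma(\cdot)>0}$ has law $\pi$, and the ranks $(r_c(\Sigma))_{c\in\Z}$ are independent $\Geo(q)$ variables.
\end{proposition}

In \cite{GO12} the second fact is stated for the right inversion counts of $\Sigma$. Our ranks are the right inversion counts of $\Sigma^{-1}$, which also has law $\cM$ by \cite[Corollary 3.4]{GO12}.

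\subsection{Main theorems}
Theorem 1.8 of \cite{DH26} says that if $\eta_0=\one_{x>0}$, then for each $\cC$ and each fixed $t$ one can couple $\eta_t$ with some $\zeta\sim\pi$ so that $h_{\eta_t}\le h_\zeta$. We prove the following.

\begin{theorem}[All times at once]\label{thm:path}
Let $0<b_1<b_2<1$ and $\cC\subset\Z\times\N$. Let $(\eta_t)_{t\ge0}$ and $(\zeta_t)_{t\ge0}$ be the $\cC$-censored processes with $\eta_0=\one_{x>0}$ and $\zeta_0\sim\pi$. The two processes can be coupled so that almost surely
\[
h_{\eta_t}(x)\le h_{\zeta_t}(x)\qquad\text{for all }x\in\Z\text{ and all }t\ge0.
\]
\end{theorem}

\begin{theorem}[All classes at once]\label{thm:color}
Let $0<b_1<b_2<1$ and $\cC\subset\Z\times\N$. Let $(\sigma_t)_{t\ge0}$ be the $\cC$-censored process with $\sigma_0(x)=x$. For each $t$ one can couple $\sigma_t$ with $\Sigma\sim\cM$ so that almost surely
\[
r_c(\sigma_t)\le r_c(\Sigma)\quad\text{and}\quad H_{\sigma_t}(x,y)\le H_\Sigma(x,y)\qquad\text{for all }c,x,y\in\Z.
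\]
\end{theorem}

Each of these contains the theorem of \cite{DH26}: consider a single $t$ in the first, or $y=0$ in the second. Theorem~\ref{thm:path} also bounds every increasing functional of the trajectory, such as a running maximum or an occupation time, by its stationary counterpart. Theorem~\ref{thm:color} bounds the ranks by \emph{independent} geometric variables, whereas applying \cite{DH26} to each $y$ separately gives no information on joint laws.

Some cases follow from known monotone couplings. For the uncensored single-class model there is the coupling of Aggarwal \cite[Proposition 2.6]{Agg20}. For $b_1+b_2\le1$ each update is monotone, and even the full censoring inequality of Peres and Winkler \cite{PW13} holds. This is shown in \cite[Appendix A]{DH26}, where it is also noted for permutations on a strip. Landon and Sosoe \cite{LS23} construct couplings of second-class particles when the smaller parameter is below $\frac12$. For $b_1+b_2>1$ and general $\cC$, however, no step-by-step coupling can prove Theorem~\ref{thm:path}.

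\begin{example}\label{ex:markov}
Let $b_1+b_2>1$, and censor everything except the update of bond $0$ in row $0$. With positive probability, $\zeta_0$ is $\one_{x>0}$ with the values at $0$ and $1$ exchanged. Suppose that, given $(\eta_0,\zeta_0)$, each process moves according to its own transition probabilities. On this event $h_{\eta_1}(0)=1$ with conditional probability $b_1$, while $h_{\zeta_1}(0)\ge1$ with conditional probability $1-b_2<b_1$. The order is therefore violated with positive probability. So in Theorem~\ref{thm:path} the future of $\eta$ must be allowed to depend on $\zeta_0$.
\end{example}

\begin{remark}
The bound on the ranks in Theorem~\ref{thm:color} is optimal for every $b_1<b_2$. If exactly the bonds $\pm n$ are censored in every row, the labels in $\{1-n,\dots,n\}$ form an ergodic chain, which converges to the finite Mallows measure. Under that measure the ranks are independent, and $r_c$ is a $\Geo(q)$ variable conditioned to be at most $n-c$. As $n\to\infty$, their joint law tends to that of the ranks of $\Sigma$.
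\end{remark}

We borrow two ideas from \cite{DH24,DH26}. One is that, given the paths of some labels, the remaining labels again follow a censored process. The other is that mixtures of the laws of $\min(G,x)$, $x\in\N$, are preserved by the one-particle dynamics.

Our main observation concerns the differences between these laws and $\Geo(q)$. They span an invariant cone, and the negative part of each difference is a single atom lying below its positive part. This is enough to compare whole trajectories of one particle. We then pass from the step configuration to the blocking measure by randomizing the initial position of one hole at a time. For Theorem~\ref{thm:color} we instead reveal the labels one at a time. Neither proof needs the parabolic Kazhdan--Lusztig $R$-polynomials of \cite{DH26}.

We do not know whether the two theorems can be merged when $b_1+b_2>1$, that is, whether $(\sigma_t)_{t\ge0}$ can be kept below the stationary multi-class process in the Bruhat order at all times.

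\subsection{Organization of the paper}
Section~\ref{sec:main} reduces the main theorems to two statements about finitely many updates, which are proved in Section~\ref{sec:one}. Section~\ref{sec:app} treats general initial conditions, the half-line, and second-class particles. Section~\ref{sec:hecke} gives the consequence for Kazhdan--Lusztig $R$-polynomials.

\section{Proof of the main theorems}\label{sec:main}

\begin{definition}
Let $I\subset\Z$ be an interval. A \emph{word} on $I$ is a finite sequence $\bk=(k_1,\dots,k_m)$, each letter of which is a bond contained in $I$ or a blank symbol $*$. Let $P_k$ be the Markov kernel that exchanges the labels at $k$ and $k+1$ with probability $b_1$ if they increase and with probability $b_2$ if they decrease, and let $P_*$ be the identity. A \emph{$\bk$-chain} is a Markov chain $(\eta^0,\dots,\eta^m)$ of configurations on $I$ whose $i$th step has kernel $P_{k_i}$.
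\end{definition}

We write $P_k\nu$ for the image of a signed measure $\nu$ under the kernel $P_k$.

Let $\Omega_n$ be the set of $n$-element subsets of $\N$. We identify $S\in\Omega_n$ with the configuration on $\N$ that has holes on $S$ and particles elsewhere. The order of height functions then reads
\[
S\le T\quad\Longleftrightarrow\quad|S\cap[0,x]|\ge|T\cap[0,x]|\ \text{ for all }x\in\N.
\]
In particular, moving a hole to the right increases $S$. Let $\pi_n$ be the probability measure on $\Omega_n$ proportional to $\prod_{s\in S}q^s$.

The next two theorems are our main technical results. In both of them $b_2=1$ is allowed.

\begin{theorem}\label{thm:wordpath}
Let $0<b_1<b_2\le1$ and let $\bk$ be a word on $\N$. The $\bk$-chains $(S^i)$ and $(T^i)$ on $\Omega_n$ with $S^0=\{0,\dots,n-1\}$ and $T^0\sim\pi_n$ can be coupled so that $S^i\le T^i$ for all $i$.
\end{theorem}

\begin{theorem}\label{thm:wordcolor}
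Let $0<b_1<b_2\le1$, let $\bk$ be a word on a finite interval $I$, and let $\sigma$ be the last state of the $\bk$-chain started from the identity. Then $\sigma$ can be coupled with independent $\Geo(q)$ variables $(G_c)_{c\in I}$ so that $r_c(\sigma)\le G_c$ for all $c\in I$.
\end{theorem}

To pass to infinite volume, define the \emph{$n$-truncated process} by performing in Definition~\ref{def:process} only the updates with $|k|<n$ and $t<n$. It is a $\bk$-chain observed at the end of each row, for a word $\bk$ on $\{1-n,\dots,n\}$. Up to a fixed time, any given block evolves in the same way in the truncated and the full process once $n$ is large. Hence every label, height and rank of the truncated process is almost surely eventually equal to that of the full process. We combine this with a standard fact.

\begin{lemma}\label{lem:limit}
Let $D$ be countable, and let $X_n,Y_n$ be random elements of $\N^D$ with $X_n\le Y_n$ coordinatewise. If $X_n\to X$ and $Y_n\to Y$ in law for the product topology, then $X$ and $Y$ can be coupled so that $X\le Y$.
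\end{lemma}

\begin{proof}
The pairs $(X_n,Y_n)$ are tight. Any subsequential limit is a coupling of $X$ and $Y$, and it gives full mass to the closed set $\{x\le y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $E_n=\{\zeta\in A:\zeta(x)=0\text{ for all }x\le-n\}$. A configuration in $E_n$ has exactly $n$ holes in $[1-n,\infty)$, so a shift by $n-1$ identifies $E_n$ with $\Omega_n$. This identification respects the order and sends $\one_{x>0}$ to $\{0,\dots,n-1\}$. It sends $\pi(\cdot\mid E_n)$ to $\pi_n$, since the number of inversions of $S$ is $\sum_{s\in S}s-\binom n2$.

By Theorem~\ref{thm:wordpath}, the $n$-truncated processes started from $\one_{x>0}$ and from $\pi(\cdot\mid E_n)$ can be coupled with ordered height functions at all times. The second process is within total variation distance $1-\pi(E_n)$ of the $n$-truncated process started from $\pi$, and $\pi(E_n)\to1$. The two arrays of heights therefore converge in law to $(h_{\eta_t}(x))_{x,t}$ and $(h_{\zeta_t}(x))_{x,t}$. These arrays determine the processes, so Lemma~\ref{lem:limit} finishes the proof.
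\end{proof}

For Theorem~\ref{thm:color} we need to know that ordered ranks give ordered height functions. This is classical for finite permutations, and we include a proof that covers balanced ones.

\begin{lemma}\label{lem:code}
If $\sigma,\tau$ are balanced and $r_c(\sigma)\le r_c(\tau)$ for all $c$, then $H_\sigma\le H_\tau$.
\end{lemma}

\begin{proof}
Fix $x$. Among the labels $\ge c$, the label $c$ is the $(r_c(\sigma)+1)$st from the left, and exactly $H_\sigma(x,c-1)$ of these labels lie at sites $\le x$. Thus $\sigma^{-1}(c)\le x$ if and only if $r_c(\sigma)<H_\sigma(x,c-1)$, and
\[
H_\sigma(x,c)=\varphi\bigl(H_\sigma(x,c-1),r_c(\sigma)\bigr),\qquad\text{where }\varphi(h,r)=h-\one_{r<h}.
\]
The function $\varphi$ is nondecreasing in both of its integer arguments. So $H_\sigma(x,c-1)\le H_\tau(x,c-1)$ implies $H_\sigma(x,c)\le H_\tau(x,c)$.

It remains to start the induction. Since $\sigma$ is balanced,
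\[
H_\sigma(x,c)=x-c+\#\{z>x:\sigma(z)\le c\}.
\]
The last set is finite and decreases to $\emptyset$ as $c\to-\infty$. The same holds for $\tau$, so $H_\sigma(x,c)=H_\tau(x,c)=x-c$ for all sufficiently negative $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
The permutation $\sigma_t$ maps each block to itself, so it is balanced. In the $n$-truncated process the labels outside $\{1-n,\dots,n\}$ have rank $0$, and Theorem~\ref{thm:wordcolor} applies to the others. By Lemma~\ref{lem:limit}, the sequence $(r_c(\sigma_t))_{c\in\Z}$ can be coupled below a sequence of independent $\Geo(q)$ variables. By Proposition~\ref{prop:GO}, the latter has the law of the ranks of $\Sigma$. Sample $\sigma_t$ and $\Sigma$ from their conditional laws given their ranks, and apply Lemma~\ref{lem:code}.
\end{proof}

\section{Comparing one label at a time}\label{sec:one}
Throughout this section $0<b_1<b_2\le1$.

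\subsection{Merging and deleting labels}
Exchanging and sorting both commute with nondecreasing maps $\phi$ of the labels. Hence $(\phi\circ\eta^i)$ is a $\bk$-chain whenever $(\eta^i)$ is. We refer to this as \emph{merging} labels.

Now fix an interval $J$ of labels, and call a site \emph{marked} if its label lies in $J$. Let $\beta^i$ be obtained from $\eta^i$ by merging all labels of $J$ into one. Number the marked sites of $\eta^0$ from left to right by consecutive integers. When a marked label is exchanged with an unmarked one, its number moves with it. When two marked labels are exchanged, the numbers stay at their sites. The numbering thus remains increasing, and it is determined by $\beta=(\beta^i)_{i\le m}$. Let $\xi^i(j)$ be the label of $\eta^i$ at the marked site with number $j$.

The next lemma is the observation behind \cite[Theorem 1.6]{DH24} and \cite[Theorem 4.7]{DH26}.

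\begin{lemma}\label{lem:delete}
Let $(\eta^i)$ be a $\bk$-chain with deterministic $\eta^0$. Then $\beta$ is the $\bk$-chain started from $\beta^0$. Conditionally on $\beta$, the sequence $(\xi^i)$ is the $\bk'$-chain started from $\xi^0$, for the following word $\bk'$ depending only on $\beta$. If the sites $k_i,k_i+1$ are both marked in $\beta^{i-1}$ and have numbers $j,j+1$, then $k_i'=j$. In all other cases $k_i'=*$.
\end{lemma}

\begin{proof}
If $k_i'=j$, then step $i$ leaves $\beta^{i-1}$ unchanged and acts on $\xi^{i-1}$ by $P_j$. If $k_i'=*$, it leaves $\xi^{i-1}$ unchanged and acts on $\beta^{i-1}$ by $P_{k_i}$, because a label outside $J$ compares in the same way with all labels of $J$. The probability of a joint trajectory is therefore
\[
\prod_{i=1}^mP_{k_i}(\beta^{i-1},\beta^i)\cdot\prod_{i=1}^mP_{k_i'}(\xi^{i-1},\xi^i).
\]
For fixed $\beta$, the second product is the law of the $\bk'$-chain.
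\end{proof}

\subsection{Trajectories of a single hole}

\begin{definition}[Pathwise order]
For probability measures $\mu,\nu$ on $\Omega_n$, we write $\mu\trianglelefteq\nu$ if
\[
\E_\mu f(S^0,\dots,S^m)\le\E_\nu f(S^0,\dots,S^m)
\]
for every word $\bk=(k_1,\dots,k_m)$ on $\N$ and every bounded $f$ that is nondecreasing in each argument. Here $(S^i)$ is the $\bk$-chain with the indicated initial law.
\end{definition}

This relation is reflexive and transitive, and it is preserved under mixtures.

We begin with $\Omega_1=\N$, where we call the position $(X^i)$ of the hole a \emph{$\bk$-walk}. Under $P_k$ it jumps from $k$ to $k+1$ with probability $b_1$, and from $k+1$ to $k$ with probability $b_2$. For $x\in\N$ and $G\sim\Geo(q)$, let $\gamma_x$ be the law of $x+G$ and let $v_x$ be the law of $\min(G,x)$. The following identity is due to Drillick and Haunschmid-Sibitz. It is the one-particle case of \cite[Proposition 3.11]{DH26}, see also \cite{DH24}.

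\begin{lemma}\label{lem:v}
For all $k,x\in\N$ we have $P_k\gamma_0=\gamma_0$ and
\[
P_kv_x=\begin{cases}
(1-b_2)v_k+b_2v_{k+1},&x=k,\\
b_1v_k+(1-b_1)v_{k+1},&x=k+1,\\
v_x,&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
For any measure $\nu$ we have
\[
P_k\nu=\nu+\bigl(b_1\nu(k)-b_2\nu(k+1)\bigr)(\delta_{k+1}-\delta_k).
\]
The coefficient $b_1\nu(k)-b_2\nu(k+1)$ vanishes for $\nu=\gamma_0$, and for $\nu=v_x$ with $x\notin\{k,k+1\}$. For $\nu=v_k$ it equals $b_1q^k=b_2q^{k+1}$. For $\nu=v_{k+1}$ it equals $b_1(1-q)q^k-b_2q^{k+1}=-b_1q^{k+1}$. Now use $v_{k+1}-v_k=q^{k+1}(\delta_{k+1}-\delta_k)$.
\end{proof}

The relation $\delta_x\trianglelefteq\delta_{x+1}$ fails when $b_1+b_2>1$, for the reason seen in Example~\ref{ex:markov}. The key point is that an additional geometric head start restores it.

\begin{proposition}\label{prop:one}
For every $x\in\N$ we have $\delta_x\trianglelefteq\gamma_{x+1}$.
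\end{proposition}

\begin{proof}
Consider the signed measures of total mass zero
\[
\theta_x:=\gamma_0-v_x=q^{x+1}(\gamma_{x+1}-\delta_x),\qquad x\in\N.
\]
The two expressions agree, since both equal $0$ at $y<x$, $-q^{x+1}$ at $y=x$, and $(1-q)q^y$ at $y>x$. By the first expression and Lemma~\ref{lem:v}, each $P_k\theta_x$ is a convex combination of at most two of the measures $\theta_{x'}$.

By the second expression, it suffices to show that
\begin{equation}\label{eq:cone}
\sum_{y\in\N}\theta_x(y)\,\E_yf(X^0,\dots,X^m)\ge0
\end{equation}
for all $x$, all words of length $m$, and all bounded nondecreasing $f$. We use induction on $m$.

Freeze the first argument of $f$ at $x$, that is, let $g(x_1,\dots,x_m)=f(x,x_1,\dots,x_m)$. For all $y,x_1,\dots,x_m$ we have
\[
\theta_x(y)\bigl(f(y,x_1,\dots,x_m)-g(x_1,\dots,x_m)\bigr)\ge0.
\]
Indeed, the first factor vanishes for $y<x$, the second vanishes for $y=x$, and both are nonnegative for $y>x$. So the left side of \eqref{eq:cone} is at least
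\[
\sum_y\theta_x(y)\,\E_yg(X^1,\dots,X^m).
\]
If $m=0$, then $g$ is a constant and this sum is zero. If $m\ge1$, the Markov property turns it into
\[
\sum_y(P_{k_1}\theta_x)(y)\,\E'_yg(X^0,\dots,X^{m-1}),
\]
where $\E'$ refers to the word $(k_2,\dots,k_m)$. This is a convex combination of sums of the form \eqref{eq:cone} for a word of length $m-1$, so it is nonnegative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wordpath}}
We first transfer Proposition~\ref{prop:one} to one hole among many.

\begin{proposition}\label{prop:move}
Let $B\in\Omega_{n-1}$, let $z_0<z_1<\cdots$ be the elements of $\N\setminus B$, and let $\nu_B$ be the law of $B\cup\{z_{1+G}\}$, where $G\sim\Geo(q)$. Then $\delta_{B\cup\{z_0\}}\trianglelefteq\nu_B$.
\end{proposition}

\begin{proof}
Fix a word $\bk$ and a bounded nondecreasing $f$. For $x\in\N$, run the $\bk$-chain from the configuration with label $-1$ on $B$, label $0$ at $z_x$, and label $1$ elsewhere. Let $B^i$ be the set of sites with label $-1$ after $i$ steps, and let $z^i_0<z^i_1<\cdots$ enumerate its complement. Define $X^i$ by requiring that the label $0$ sits at $z^i_{X^i}$. Merging the labels $-1$ and $0$ shows that
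\[
S^i=B^i\cup\{z^i_{X^i}\}
\]
is the $\bk$-chain on $\Omega_n$ started from $B\cup\{z_x\}$.

Apply Lemma~\ref{lem:delete} with $J=\{0,1\}$. The law of $(B^i)_i$ does not depend on $x$. Given $(B^i)_i$, the sequence $(X^i)_i$ is a $\bk'$-walk started from $x$, and $\bk'$ does not depend on $x$ either. Moreover, for fixed $(B^i)_i$ the quantity $f(S^0,\dots,S^m)$ is a nondecreasing function of $(X^0,\dots,X^m)$. By Proposition~\ref{prop:one}, its conditional expectation for $x=0$ is at most its conditional expectation for $x\sim\gamma_1$. Averaging over $(B^i)_i$ gives the claim.
\end{proof}

Let $\pi_{p,j}$ be the probability measure on $p$-element subsets of $\{j,j+1,\dots\}$ proportional to $\prod_{s\in S}q^s$. These measures can be built by geometric insertions, as in the $q$-shuffle of \cite{GO10}.

\begin{lemma}\label{lem:insert}
Let $p\ge1$, and let $S\sim\pi_{p-1,j}$ and $G\sim\Geo(q)$ be independent. Adding to $S$ the $(G+1)$st smallest element of $\{j,j+1,\dots\}\setminus S$ produces a set with law $\pi_{p,j}$.
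\end{lemma}

\begin{proof}
The outcome is $T=\{t_1<\dots<t_p\}$ exactly when, for some $i$, we have $S=T\setminus\{t_i\}$ and $G=t_i-j-(i-1)$. Up to a factor that does not depend on $T$, this has probability
\[
\sum_{i=1}^pq^{(t_1+\dots+t_p)-t_i}\,q^{t_i-j-(i-1)}=q^{t_1+\dots+t_p}\sum_{i=1}^pq^{-j-i+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wordpath}]
For $0\le j\le n$, let $\mu_j$ be the law of $\{0,\dots,j-1\}\cup S$ with $S\sim\pi_{n-j,j}$. Then $\mu_n=\delta_{\{0,\dots,n-1\}}$ and $\mu_0=\pi_n$. We claim that $\mu_{j+1}\trianglelefteq\mu_j$ for $j<n$.

Let $\mu_j'$ be the law of $\{0,\dots,j-1\}\cup S$ with $S\sim\pi_{n-j,j+1}$. Splitting $\mu_j$ according to whether there is a hole at $j$ gives
\begin{equation}\label{eq:split}
\mu_j=(1-q^{n-j})\mu_{j+1}+q^{n-j}\mu_j'.
\end{equation}
Let $B=\{0,\dots,j-1\}\cup S'$ with $S'\sim\pi_{n-j-1,j+1}$. In the notation of Proposition~\ref{prop:move} we have $z_0=j$, and $z_1,z_2,\dots$ are the elements of $\{j+1,j+2,\dots\}\setminus S'$. Thus $B\cup\{z_0\}$ has law $\mu_{j+1}$, and by Lemma~\ref{lem:insert} the set $B\cup\{z_{1+G}\}$ has law $\mu_j'$. Averaging Proposition~\ref{prop:move} over $B$ yields $\mu_{j+1}\trianglelefteq\mu_j'$. The claim now follows from \eqref{eq:split}.

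By transitivity $\mu_n\trianglelefteq\mu_0$. Strassen's theorem \cite{Str65}, applied to the countable partially ordered set $\Omega_n^{m+1}$, converts these inequalities between expectations into an ordered coupling of the two trajectories.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wordcolor}}
Here we reveal the labels in increasing order.

\begin{proof}[Proof of Theorem~\ref{thm:wordcolor}]
Let $(\sigma^i)_{i\le m}$ be the chain, and fix $c\in I$. Apply Lemma~\ref{lem:delete} with $J$ the set of labels $\ge c$, numbering the marked sites from $0$. The position of the label $c$ in $\xi^i$ is exactly $r_c(\sigma^i)$, and $c$ is the smallest label of $\xi^i$. After merging all larger labels, we see that conditionally on $\beta$ the sequence $(r_c(\sigma^i))_i$ is a $\bk'$-walk started from $0$.

Since $\delta_0=v_0$, Lemma~\ref{lem:v} shows that the conditional law of $r_c(\sigma)$ is a convex combination of the measures $v_x$. Each of these gives mass at most $q^j$ to $[j,\infty)$. For $d<c$, the rank $r_d(\sigma)$ is a function of $\beta^m$, because merging the labels $\ge c$ does not affect which labels exceed $d$. Consequently
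\begin{equation}\label{eq:conditional}
\Pb\bigl(r_c(\sigma)\ge j\bigm|(r_d(\sigma))_{d<c}\bigr)\le q^j\qquad\text{for all }j\in\N.
\end{equation}

Take independent uniform variables $(V_c)_{c\in I}$. In increasing order of $c$, generate $r_c$ as the $V_c$-quantile of its conditional law given the earlier ranks, and let $G_c$ be the $V_c$-quantile of $\Geo(q)$. The $G_c$ are independent, and $r_c\le G_c$ by \eqref{eq:conditional}. Since the ranks determine $\sigma$, this is the required coupling.
\end{proof}

\section{Further applications}\label{sec:app}

\subsection{General initial conditions}
Let $\eta_0\in\{0,1\}^{\Z}$ be arbitrary. Choose $h_0$ with $h_0(x)-h_0(x-1)=\eta_0(x)$. Let $h_t(x)-h_0(x)$ be the net number of particles that have crossed the bond $x$ from right to left by time $t$.

\begin{theorem}\label{thm:general}
For every $\cC$ and every $\eta_0\in\{0,1\}^{\Z}$ the following hold.
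\begin{enumerate}[label=\textup{(\alph*)}]
\item Fix $z\in\Z$, and let $(\zeta_t)$ be the stationary $\cC$-censored process with $\zeta_0(z+\cdot)\sim\pi$. There is a coupling under which
\[
h_t(x)\le h_0(z)+\sum_{y\le x}\zeta_t(y)\qquad\text{for all }x\text{ and }t.
\]
\item Fix $t$. There is a coupling with $\Sigma\sim\cM$ under which
\[
h_t(x)\le\min_{z\in\Z}\bigl(h_0(z)+H_\Sigma(x,z)\bigr)\qquad\text{for all }x.
\]
\end{enumerate}
\end{theorem}

For instance, taking $z=x$ in (b) bounds the currents through all bonds jointly by $(H_\Sigma(x,x))_{x\in\Z}$. The law of this sequence depends on none of $t$, $\cC$ and $\eta_0$.

\begin{proof}
Build $(\eta_t)$ and the process $(\sigma_t)$ started from the identity from the same variables $U_{k,t}$. We use a standard attractivity argument to show that almost surely
\begin{equation}\label{eq:attractive}
h_t(x)\le h_0(z)+H_{\sigma_t}(x,z)\qquad\text{for all }t,x,z.
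\end{equation}
Choose an interval $[a,b]$ containing $x$ and $z$ such that the bonds $a-1$ and $b$ are closed up to time $t$, and normalize $h_0(a-1)=0$. By merging, $\chi_s=\one_{\sigma_s(\cdot)>z}$ is the process started from $\one_{\cdot>z}$. Let $(\omega_s)$ be started from $\max(\eta_0,\chi_0)$, again with the same variables. Exchanging and sorting preserve the sitewise order, so $\omega_t\ge\eta_t$ and $\omega_t\ge\chi_t$ at every site. Hence
\[
h_t(x)=\sum_{y=a}^x\eta_t(y)\le\sum_{y=a}^x\omega_t(y)\le\sum_{y=a}^x\chi_t(y)+\sum_{y=a}^b\bigl(\omega_t(y)-\chi_t(y)\bigr).
\]
The first sum on the right is $H_{\sigma_t}(x,z)$. The second is conserved, and at time $0$ it equals $\sum_{y=a}^z\eta_0(y)=h_0(z)$. This proves \eqref{eq:attractive}.

For (a), couple $(\chi_t)$ with $(\zeta_t)$ by Theorem~\ref{thm:path} shifted by $z$, and sample the $U_{k,t}$ from their conditional law given $(\chi_t)$. For (b), do the same with $\sigma_t$ and Theorem~\ref{thm:color}.
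\end{proof}

\subsection{The half-line}
For $N\ge1$, let $\pi^N$ be $\pi$ conditioned on $\zeta(x)=1$ for all $x>N$. This is the stationary measure for $N$ particles on $(-\infty,N]$. The following is the all-times version of \cite[Proposition 4.4]{DH26}.

\begin{proposition}\label{prop:half}
If all updates of the bonds $k\ge N$ are censored, then Theorem~\ref{thm:path} holds with $\zeta_0\sim\pi^N$.
\end{proposition}

\begin{proof}
Map $\zeta$ to the set $\{N-x:x\le N,\ \zeta(x)=1\}\in\Omega_N$. This map respects the order, and it turns the update of a bond $k<N$ into the update of the bond $N-k-1$. It sends $\one_{x>0}$ to $\{0,\dots,N-1\}$ and $\pi^N$ to $\pi_N$. Apply Theorem~\ref{thm:wordpath} to the truncated processes, and then Lemma~\ref{lem:limit}.
\end{proof}

\subsection{Labeling processes}
Consider a process with a deterministic initial condition consisting of first-class particles (label $+\infty$), holes (label $-\infty$), and particles with finite labels. Mark the finite labels and number their sites by an interval $I\subset\Z$, as in Section~\ref{sec:one}. Let $\xi_t(j)$ be the label at the marked site with number $j$ at time $t$. Let $\beta$ be the labeling of all edges of $\Z\times\N$ in which the finite labels have been merged. It records the whole history of the first-class particles, the holes and the set of marked sites. The next result strengthens \cite[Theorem 4.7 and Corollary 4.9]{DH26}.

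\begin{theorem}\label{thm:label}
Conditionally on $\beta$, the process $(\xi_t)_{t\ge0}$ is a $\cC'$-censored process, where $\cC'$ depends only on $\beta$ and censors all bonds not contained in $I$. Consequently the following hold conditionally on $\beta$, with $\xi_0$ extended to $\Z$ by the given formula.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\xi_0(j)=\one_{j>0}$, then $(\xi_t)$ can be coupled to stay at all times below the $\cC'$-censored process started from $\pi$. If $I\subset(-\infty,N]$, then $\pi$ can be replaced by $\pi^N$.
\item If $\xi_0(j)=j$, then each $\xi_t$ is dominated by $\cM$ in the sense of Theorem~\ref{thm:color}.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:delete} to the $n$-truncated process, and denote the resulting pair by $(\beta^{[n]},\xi^{[n]})$. After an update involving the numbers $j$ and $j+1$, later updates in the same row involve only numbers $\ge j+1$. The non-blank letters of $\bk'$ are therefore strictly increasing within each row. So the $\bk'$-chain is a censored process, for a set $\cC'(\beta^{[n]})$.

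It follows that $(\beta^{[n]},\xi^{[n]})$ has the same law as $(\beta^{[n]},\tilde\xi^{[n]})$, where $\tilde\xi^{[n]}$ is the $\cC'(\beta^{[n]})$-censored process built from an independent family of uniform variables. We use the same family for all $n$. As $n\to\infty$, each coordinate of $\beta^{[n]}$, of $\xi^{[n]}$ and of the indicator of $\cC'(\beta^{[n]})$ is eventually equal to its untruncated value. Each coordinate of $\tilde\xi^{[n]}$ depends on the censoring only within a finite block, so it is eventually equal to that of the $\cC'(\beta)$-censored process. This proves the first assertion. Parts (a) and (b) follow from Theorem~\ref{thm:path}, Proposition~\ref{prop:half} and Theorem~\ref{thm:color}.
\end{proof}

\begin{corollary}\label{cor:max}
Suppose that the marked particles are one second-class particle and any number of third-class particles, all of which start to its left. Let $L_t$ be the number of third-class particles to its right at time $t$. Then for all integers $m\ge1$ and $T\ge0$,
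\[
\Pb\Bigl(\max_{t\le T}L_t\ge m\Bigm|\beta\Bigr)\le\bigl(1+(b_2-b_1)T\bigr)q^m.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:label}(a) with $N=1$, we may assume that $L_t\le Y_t$ for all $t$, where $1-Y_t$ is the position of the single particle of the stationary process on $(-\infty,1]$. The variable $Y$ has law $\Geo(q)$ before each individual update, and in particular $\Pb(Y_0\ge m)=q^m$. It can pass from $m-1$ to $m$ only at the update of one specific bond. In each row this happens with probability at most $b_1(1-q)q^{m-1}=(b_2-b_1)q^m$. Sum over the first $T$ rows.
\end{proof}

A union bound over the fixed-time estimate of \cite[Theorem 1.6]{DH24} gives $Tq^m$. For large $T$, Corollary~\ref{cor:max} gains the factor $b_2-b_1$, which is small under weak asymmetry.

\section{Hecke algebra point of view}\label{sec:hecke}
Let $R_{u,v}$ be the Kazhdan--Lusztig $R$-polynomials of the symmetric group $S_n$, and let $\ell$ be the length function. We follow the conventions of \cite[Section 5.1]{DH26}, see also \cite{Buf20,Gal21}. The Hecke algebra has a basis $(T_u)_{u\in S_n}$ with $(T_s-1)(T_s+q^{-1})=0$ for adjacent transpositions $s$, and
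\[
T_{v^{-1}}^{-1}=\sum_{u\in S_n}\Pb_v(u)\,T_u,\qquad\Pb_v(u)=q^{\ell(v)}R_{u,v}(1/q).
\]
Each $\Pb_v$ is a probability measure. The proof in \cite{DH26} rests on the fact that the single-class projections of $\Pb_v$ increase stochastically with $v$. The measures $\Pb_v$ themselves do not \cite[Section 5.2]{DH26}. They nevertheless have an explicit common upper bound.

The ranks define a bijection from $S_n$ onto $\prod_{c=1}^n\{0,\dots,n-c\}$. Let $W$ be the random permutation with $r_c(W)=\min(G_c,n-c)$, where $G_1,\dots,G_n$ are independent $\Geo(q)$ variables.

\begin{corollary}\label{cor:R}
For every $q\in(0,1)$ and $v\in S_n$, one can couple $u\sim\Pb_v$ with $W$ so that $u\le W$ in the Bruhat order. Thus for every real $Q>1$ and every lower set $E$ of the Bruhat order, taking $q=1/Q$,
\[
\sum_{u\in E}R_{u,v}(Q)\ge Q^{\ell(v)}\,\Pb(W\in E).
\]
\end{corollary}

\begin{proof}
The element $T_{v^{-1}}^{-1}$ is the product of the factors $T_s^{-1}=qT_s+(1-q)$ along a reduced word for $v$. We have $T_s^{-1}T_u=qT_{su}+(1-q)T_u$ if $\ell(su)>\ell(u)$, and $T_s^{-1}T_u=T_{su}$ otherwise. These are the transition probabilities of an update with $b_1=q$ and $b_2=1$. Hence $\Pb_v$ is the law of the last state of a $\bk$-chain started from the identity. By Theorem~\ref{thm:wordcolor} there is a coupling with $r_c(u)\le\min(G_c,n-c)=r_c(W)$ for all $c$, and Lemma~\ref{lem:code} gives $u\le W$.
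\end{proof}

\begin{example}
Taking $E=\{e\}$, where $e$ is the identity, gives $\Pb_v(e)\ge(1-q)^{n-1}$ for all $v\in S_n$. Equality holds when $v$ is a product of all $n-1$ adjacent transpositions, each used once. For the pair that violates monotonicity in \cite[Section 5.2]{DH26}, we have $\Pb_{231}(e)=(1-q)^2$ and $\Pb_{321}(e)=(1-q)(1-q+q^2)$. The first attains the bound and the second exceeds it.
\end{example}

\begin{thebibliography}{BBHM05}

\bibitem[ACH24]{ACH24}
A.~Aggarwal, I.~Corwin and M.~Hegde, \emph{KPZ fixed point convergence of the ASEP and stochastic six-vertex models}, arXiv:2412.18117.

\bibitem[Agg20]{Agg20}
A.~Aggarwal, \emph{Limit shapes and local statistics for the stochastic six-vertex model}, Comm. Math. Phys. \textbf{376} (2020), 681--746.

\bibitem[BB05]{BB05}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

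\bibitem[BBHM05]{BBHM05}
I.~Benjamini, N.~Berger, C.~Hoffman and E.~Mossel, \emph{Mixing times of the biased card shuffling and the asymmetric exclusion process}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3013--3029.

\bibitem[BCG16]{BCG16}
A.~Borodin, I.~Corwin and V.~Gorin, \emph{Stochastic six-vertex model}, Duke Math. J. \textbf{165} (2016), 563--624.

\bibitem[BS10]{BS10}
M.~Bal\'azs and T.~Sepp\"al\"ainen, \emph{Order of current variance and diffusivity in the asymmetric simple exclusion process}, Ann. of Math. \textbf{171} (2010), 1237--1265.

\bibitem[Buf20]{Buf20}
A.~Bufetov, \emph{Interacting particle systems and random walks on Hecke algebras}, arXiv:2003.02730.

\bibitem[DH24]{DH24}
H.~Drillick and L.~Haunschmid-Sibitz, \emph{The stochastic six-vertex model speed process}, arXiv:2408.10186.

\bibitem[DH26]{DH26}
H.~Drillick and L.~Haunschmid-Sibitz, \emph{The censored stochastic six-vertex model and parabolic Kazhdan--Lusztig $R$-polynomials}, arXiv:2606.12670.

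\bibitem[Gal21]{Gal21}
P.~Galashin, \emph{Symmetries of stochastic colored vertex models}, Ann. Probab. \textbf{49} (2021), 2175--2219.

\bibitem[GO10]{GO10}
A.~Gnedin and G.~Olshanski, \emph{$q$-Exchangeability via quasi-invariance}, Ann. Probab. \textbf{38} (2010), 2103--2135.

\bibitem[GO12]{GO12}
A.~Gnedin and G.~Olshanski, \emph{The two-sided infinite extension of the Mallows model for random permutations}, Adv. in Appl. Math. \textbf{48} (2012), 615--639.

\bibitem[GS92]{GS92}
L.-H.~Gwa and H.~Spohn, \emph{Six-vertex model, roughened surfaces, and an asymmetric spin Hamiltonian}, Phys. Rev. Lett. \textbf{68} (1992), 725--728.

\bibitem[Lig76]{Lig76}
T.~M.~Liggett, \emph{Coupling the simple exclusion process}, Ann. Probab. \textbf{4} (1976), 339--356.

\bibitem[LS23]{LS23}
B.~Landon and P.~Sosoe, \emph{Tail estimates for the stationary stochastic six vertex model and ASEP}, arXiv:2308.16812.

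\bibitem[PW13]{PW13}
Y.~Peres and P.~Winkler, \emph{Can extra updates delay mixing?}, Comm. Math. Phys. \textbf{323} (2013), 1007--1016.

\bibitem[Str65]{Str65}
V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\end{thebibliography}

\end{document}
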